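\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fp}{\operatorname{fp}\!\int}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vs}{\varsigma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bq}{\mathbf q}
\allowdisplaybreaks

\begin{document}

\title[Global solutions of large mass]{Global solutions of arbitrarily large mass in chemotaxis systems with critical flux limitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chemotaxis; flux limitation; nonradial solutions; infinite-time blow-up}

\begin{abstract}
We consider the chemotaxis system
\[
u_t=\Delta u-\nabla\cdot(u|\nabla v|^{\alpha-2}\nabla v),\qquad 0=\Delta v+u,\qquad \alpha=\tfrac N{N-1},
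\]
under no-flux and Dirichlet boundary conditions. In a ball, every radial solution with mass above $m_c=\omega_N(\frac{N^2}{N-1})^{N-1}$ blows up in finite time, and for $N=2$ this needs no symmetry. We prove that for $N\ge3$ no amount of mass forces finite-time blow-up in this way. In every smooth bounded domain there is a positive global solution of mass $Km_c$ for every large integer $K$, and in a ball for every $K\ge1$. It concentrates at $K$ distinct points in infinite time, and we determine its profile and rate. The points obey no equilibrium condition. They can be prescribed subject to a single inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the flux-limited chemotaxis model
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u|\nabla v|^{\alpha-2}\nabla v),& x\in\Omega,\ t>0,\\
0=\Delta v+u,& x\in\Omega,\ t>0,\\
(\nabla u-u|\nabla v|^{\alpha-2}\nabla v)\cdot\nu=v=0,& x\in\partial\Omega,\ t>0,\\
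u(\cdot,0)=u_0,& x\in\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$, with $\alpha=\frac N{N-1}$. The unknowns are a cell density $u$ and the concentration $v$ of an attractant. We write $\omega_N=|\mathbb S^{N-1}|$ and
\[
\beta=\tfrac1{N-1},\qquad c=N\alpha=N+\alpha,\qquad A=c^{N-1},\qquad m_c=\omega_NA,\qquad F(\mathbf p)=|\mathbf p|^{\beta-1}\mathbf p .
\]
Thus $\alpha=1+\beta=N\beta$, and the drift is $b=F(\nabla v)$.

For $N=2$, \eqref{sys} is the parabolic-elliptic Keller--Segel system and $m_c=8\pi$. Its radial dynamics in the disc were described in \cite{BKLN,KS}. Blow-up above $8\pi$ does not depend on symmetry (cf.\ \cite{BHN}): in the unit disc, the Pohozaev identity gives for any solution of mass $m$
\[
\frac{d}{dt}\int_\Omega|x|^2u=4m-2\int_{\partial\Omega}u-\int_{\partial\Omega}|\partial_\nu v|^2\le4m-\frac{m^2}{2\pi}.
\]
In the whole plane, too, every solution with $m>8\pi$ blows up in finite time \cite{Wei}. See \cite{BC} for a recent account.

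In higher dimensions, Negreanu and Tello \cite{NT}, Tello \cite{Te} and Winkler \cite{Wi} identified $\frac N{N-1}$ as the exponent that separates boundedness from blow-up in Neumann problems of this type. At this exponent, Kohatsu and Senba \cite{KoSe} found the steady states
\[
Q_\lambda(x)=\frac{NA\lambda^\alpha}{(\lambda^\alpha+|x|^\alpha)^N},\qquad x\in\R^N,\ \lambda>0,
\]
which we call bubbles. Each has mass $m_c$. Mao, Wang and Yan \cite{MWY} then proved that the fate of a radial solution of \eqref{sys} in a ball is decided by its mass. It is bounded if $m<m_c$ and collapses in infinite time if $m=m_c$. If $m>m_c$, it blows up before a time that depends only on $m$ and $N$.

The proofs in \cite{MWY} rest on a scalar equation for the accumulated density. Without symmetry there is no such equation, and for $N\ge3$ neither a free energy nor a virial identity is available. It is natural to ask whether supercritical mass still forces finite-time blow-up, as it does in the disc.

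\subsection*{Main results and ideas}

The answer is negative in every dimension $N\ge3$, even for arbitrarily large mass.

\begin{theorem}\label{thm1}
Let $N\ge3$. There is $K_0=K_0(N)$ with the following property. Let $\Omega\subset\R^N$ be a smooth bounded domain and $K\ge K_0$ an integer, or let $\Omega$ be a ball and $K\ge1$. Then \eqref{sys} has a positive global solution with H\"older continuous initial datum and mass $Km_c$ such that
\[
u(\cdot,t)\overset{*}{\rightharpoonup}m_c\sum_{j=1}^K\delta_{x_j}\quad\text{as }t\to\infty
\]
for some distinct points $x_1,\dots,x_K\in\Omega$.
\end{theorem}

The admissible points are described by a linear problem. Let $G$ be the Dirichlet Green function of $-\Delta$. Given distinct points $x_1,\dots,x_K\in\Omega$, called poles, put
\[
r_j=|x-x_j|,\qquad v_0=m_c\sum_jG(\cdot,x_j),\qquad b_0=F(\nabla v_0).
\]
We shall see that, up to a positive factor, the equation $\nabla\cdot(\nabla w-wb_0)=0$ has exactly one positive solution away from the poles with the following properties: it has no flux through $\partial\Omega$, it has no net flux into any pole, and $w=w_jr_j^{-c}(1+O(r_j^2))$ near $x_j$ with $w_j>0$. Its \emph{renormalized mass} is
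\[
\mathcal D(x_1,\dots,x_K)=\lim_{s\to0}\Big(\int_{\Omega\setminus\bigcup B_s(x_j)}w-\frac{\omega_N}{\alpha}s^{-\alpha}\sum_jw_j\Big).
\]

\begin{theorem}\label{thm2}
Let $N\ge3$ and $\mathcal D(x_1,\dots,x_K)<0$. Then \eqref{sys} has a positive global solution with H\"older continuous initial datum and mass $Km_c$, and there are $\mu,\kappa,\delta,c_1,\dots,c_K>0$ and curves $\xi_j(t)$, such that with $\lambda_j(t)=c_je^{-\mu t/\alpha}$,
\[
u(x,t)=Q_{\lambda_j(t)}(x-\xi_j(t))\Big(1+O\big(e^{-\kappa t}+|x-\xi_j(t)|^{15/8}\big)\Big)\quad\text{in }B_\delta(\xi_j(t)),
\]
$|\xi_j(t)-x_j|\le C\lambda_j(t)^{7/8}$, and $u\le Ce^{-\mu t}$ outside these balls. In particular, $e^{-(N-1)\mu t}\|u(\cdot,t)\|_{L^\infty}$ has a finite positive limit.
\end{theorem}

Theorem~\ref{thm1} follows from Theorem~\ref{thm2} and Proposition~\ref{prop:sign}, where configurations with $\mathcal D<0$ are exhibited. In the ball they include a nonempty open set for each $K$. By continuous dependence, the life span is also unbounded among data with mass in any neighborhood of $Km_c$. We do not decide whether a global solution can have a supercritical mass outside $m_c\mathbb N$.

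The mechanism is that a thin bubble hardly moves. An external field changes the field inside a bubble of width $\lambda$ by a relative amount $\lambda^{N-1}$, which suggests a speed $\lambda^{N-2}$. This is of order one in the plane, but small for $N\ge3$. We prove the weaker bound $\lambda^{7/8}$. If the widths decay exponentially, the bubbles therefore never meet.

Two facts turn this into a proof. First, the density between the bubbles solves a linear equation up to a small error, and this equation has a positive decaying mode when $\mathcal D<0$. Second, the bubble is linearly stable under nonradial perturbations, modulo translations. We prove this in the form of a Liouville theorem, by writing the perturbation as a displacement of level sets.

Infinite-time bubbling has been constructed for the energy-critical heat equation by Cort\'azar, del Pino and Musso \cite{CPM} and, with an exponential rate and a point subject only to an inequality, by Ageno and del Pino \cite{AP}. From that circle of ideas we take the separation into inner and outer problems and the use of Liouville theorems for a priori bounds. The quantity $\mathcal D$ is analogous to the renormalized integral of Chang, Chen and Lin \cite{CCL} for the mean field equation. The final shooting argument is of the kind used in \cite{MZ}.

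Section~\ref{sec:local} contains the local theory. Section~\ref{sec:outer} treats the linear outer problem, and Section~\ref{sec:sign} the sign of $\mathcal D$. The Liouville theorems are in Section~\ref{sec:liouville}, and Theorem~\ref{thm2} is proved in Section~\ref{sec:collapse}.

From now on $N\ge3$. We fix $\theta=\frac{15}8$, so that $1+\frac\alpha2<\theta<2$, and a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. In polar coordinates, $D=r\partial_r$, $e_r$ is the radial unit vector, and a bar over a scalar function denotes its spherical mean.

\section{Local existence and continuous dependence}\label{sec:local}

By homogeneity, for $\mathbf p\ne0$ and all $\mathbf h$,
\begin{equation}\label{F}
\begin{gathered}
|F(\mathbf p+\mathbf h)-F(\mathbf p)|\le C\min\{|\mathbf h|^\beta,|\mathbf p|^{\beta-1}|\mathbf h|\},\\
|F(\mathbf p+\mathbf h)-F(\mathbf p)-F'(\mathbf p)\mathbf h|\le C|\mathbf p|^{\frac\beta2-1}|\mathbf h|^{1+\frac\beta2}.
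\end{gathered}
\end{equation}
Although $F$ is not Lipschitz, positive data generate a continuous flow.

\begin{proposition}\label{prop:local}
Let $u_0\in C^{1/2}(\overline\Omega)$ be positive. Then \eqref{sys} has a unique maximal weak solution with $u\in L^\infty(\Omega\times(0,T))\cap L^2(0,T;W^{1,2}(\Omega))$ for all $T<T_{\max}$. It is positive, conserves mass, and belongs to $C^{1/2,1/4}(\overline\Omega\times[0,T])$. It is unbounded if $T_{\max}<\infty$. Solutions whose data are uniformly close to $u_0$ exist on $[0,T]$ and are uniformly close to $u$ there.
\end{proposition}

\begin{proof}
Since $\|\nabla v\|_\infty\le C\|u\|_\infty$, existence and extensibility follow from Schauder's fixed point theorem. Positivity and regularity follow from linear theory with bounded drift.

On $[0,T]$, $v$ is bounded in $C^{2,1/2}(\overline\Omega)$ and $\Delta v\le-c_0<0$. By Hopf's lemma, $\nabla v\neq0$ near $\partial\Omega$. In every sufficiently small ball some $\partial_{ii}v$ is at most $-c_0/2N$. Integrating in the direction $x_i$ gives
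\[
\int_{\Omega\cap B_\rho(x)}|\nabla v|^{\beta-1}\le C\rho^{N-1+\beta}\quad\text{for all }x\in\Omega,\ \rho>0.
\]
Let $\tilde u$ be another solution and $d(t)=\|(u-\tilde u)(t)\|_\infty$. We use Duhamel's formula, the Gaussian bound for the gradient of the Neumann heat kernel, and \eqref{F}. As long as $d\le1$, they give
\[
d(t)\le d(0)+C\int_0^t(t-s)^{\frac\beta2-1}d(s)\,ds.
\]
Gronwall's lemma concludes the proof.
\end{proof}

\section{Singular steady states}\label{sec:outer}

Fix the poles and a small $r_0$, and put $\chi_j=\chi(r_j/r_0)$. Let $\vr>0$ be smooth on $\overline\Omega$ away from the poles, with $\vr=r_j^{-c}$ in $B_{2r_0}(x_j)$. There $\nabla v_0=-Ar_j^{1-N}e_r+O(1)$. Hence $\bq=b_0-\nabla\log\vr$ is bounded in $\Omega$, and near $x_j$ it satisfies $|\bq|\le Cr_j^{N-2}\le Cr_j$ and $|\nabla\bq|\le C$.

Let $V$ be the space of functions $\psi$ with $\int\vr|\nabla\psi|^2<\infty$. As $c>N$, each $\psi\in V$ has a value $\psi(x_j)$ at each pole, and Hardy's inequality holds:
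\begin{equation}\label{hardy}
\int_{B_s(x_j)}\vr\, r_j^{-2}|\psi-\psi(x_j)|^2\le C\int_{B_s(x_j)}\vr|\nabla\psi|^2,\qquad s\le2r_0 .
\end{equation}
We set $\|\psi\|_V^2=\int\vr|\nabla\psi|^2+\sum\psi(x_j)^2$ and $V_0=\{\psi\in V:\psi(x_j)=0\text{ for all }j\}$. Smooth functions that are constant near the poles are dense in $V$. Write $\fp$ for the finite part, defined as in $\mathcal D$. Since $\int\vr r_j^2<\infty$ near $x_j$, the forms
\[
[\psi,\phi]=\fp_\Omega\vr\psi\phi,\qquad \fa(\psi,\phi)=\int_\Omega\vr(\nabla\psi-\psi\bq)\cdot\nabla\phi
\]
are bounded on $V$. The steady state of the introduction is $w=\vr\psi$ with $\fa(\psi,\cdot)=0$ on $V$, and $\mathcal D=[\psi,1]$. We also write $\mathcal L=\Delta+b_0\cdot\nabla$.

\subsection{A positive decaying mode}

\begin{proposition}\label{prop:mode}
The solutions $\psi\in V$ of $\fa(\psi,\cdot)=0$ are the multiples of a function that is continuous and positive on $\overline\Omega$. If $\mathcal D<0$, there are $\mu>0$ and $\psi_*\in V$, continuous and positive on $\overline\Omega$, such that
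\[
\fa(\psi_*,\phi)=\mu[\psi_*,\phi]\quad\text{for all }\phi\in V,\qquad |\psi_*-\psi_*(x_j)|\le Cr_j^2 .
\]
\end{proposition}

We need a local estimate at a pole.

\begin{lemma}\label{lem:pole}
In $B_2\setminus\{0\}$ let $\vr=r^{-c}$ and $|\bq|/r+|\nabla\bq|+|\mu|\le C_0$. Let $\psi$ have $\int\vr|\nabla\psi|^2<\infty$ and solve $-\nabla\cdot(\vr(\nabla\psi-\psi\bq))=\vr(\mu\psi+f)$. There are $s$ and $C$, depending only on $C_0$ and $N$, such that
\[
|\psi-\psi(0)|\le Cr^2\big(|\psi(0)|+\sup_{\partial B_s}|\psi|+\|f\|_\infty\big)\quad\text{in }B_s.
\]
If $f=0$ and $\psi\ge0$, then $\psi(0)+\sup_{B_1}r^{-2}|\psi-\psi(0)|\le C\inf_{\partial B_1}\psi$.
\end{lemma}

\begin{proof}
The operator $\psi\mapsto\vr^{-1}\nabla\cdot(\vr(\nabla\psi-\psi\bq))+\mu\psi$ maps $1$ to $O(1)$ and $r^2$ to $-2\alpha+O(r^2)$. By \eqref{hardy} it obeys the comparison principle in $B_s\setminus\{0\}$ for small $s$, with the origin as a boundary point. Comparing $\psi-\psi(0)$ with multiples of $r^2$ gives the first claim. In the second case, comparison gives $\psi\ge\psi(0)(1-r^2/s^2)$, and Harnack's inequality on annuli completes the proof.
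\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mode}]
On $V_0$ the form $\fa$ is coercive up to a compact perturbation. The adjoint problem is $-\mathcal Lz=f$, with $\partial_\nu z=0$ and $z(x_j)=0$. It obeys the maximum principle, since solutions in $V_0$ tend to zero at the poles by \eqref{hardy} and interior estimates. By the Fredholm alternative and duality, $\fa(\psi,\cdot)=g$ is uniquely solvable in $V_0$ for every $g\in V_0'$, and $\psi\ge0$ if $g\ge0$. Let $\mathcal Tf$ be the solution for $g=\vr f$. By Lemma~\ref{lem:pole}, $\mathcal T$ is a bounded positive operator on $L^\infty(\Omega)$. Its spectral radius $1/\mu_0$ is positive, because $\mathcal T\mathbf 1_B\ge c_0\mathbf 1_B$ for a ball $B$ away from the poles.

For small $s$ put $\chi_j^*=(1-r_j^2/s^2)_+$. Integration by parts shows that for $0\le\phi\in V_0$ with $\phi=O(r_j^2)$,
\begin{equation}\label{sub}
\fa(\chi_j^*,\phi)\le0,\qquad -\fa(\phi,\chi_j^*)\ge\int_{B_s(x_j)}\vr\phi\,\mathcal L\chi_j^*\ge\int_{B_s(x_j)}\vr\phi .
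\end{equation}
Let $\psi_j^0\in\chi_j^*+V_0$ solve $\fa(\psi_j^0,\cdot)=0$ on $V_0$. Then $\psi_j^0\ge\chi_j^*$, and $\psi_j^0>0$ away from the other poles by Harnack's inequality. For $0\le\mu<\mu_0$ define
\[
\psi_j^\mu=(1-\mu\mathcal T)^{-1}\psi_j^0\ge\psi_j^0,\qquad \mathcal M_{ij}(\mu)=\mu[\psi_j^\mu,\chi_i^*]-\fa(\psi_j^\mu,\chi_i^*).
\]
The functional $\mu[\psi_j^\mu,\cdot]-\fa(\psi_j^\mu,\cdot)$ vanishes on $V_0$. By \eqref{sub},
\begin{equation}\label{Mjj}
\mathcal M_{ij}>0\ \ (i\ne j),\qquad\mathcal M_{jj}\ge-C+\int_{B_s(x_j)}\vr(\psi_j^\mu-\psi_j^0).
\end{equation}
By the Perron--Frobenius theorem, $\mathcal M(\mu)$ has a simple leading eigenvalue $\pi(\mu)\ge\max_j\mathcal M_{jj}$ with a positive eigenvector $(a_j)$, $\sum a_j=1$. Both depend continuously on $\mu$. Put $\psi^\mu=\sum a_j\psi_j^\mu$. Testing with the constant $1$ gives
\[
\pi(\mu)=\mu[\psi^\mu,1].
\]
In particular $\pi(0)=0$, which proves the first assertion.

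If $\mathcal D<0$, then $\pi(\mu)<0$ for small $\mu>0$. Suppose that $\pi<0$ on all of $(0,\mu_0)$. Then \eqref{Mjj}, Harnack's inequality and Lemma~\ref{lem:pole} bound $\Psi=\sum_j\psi_j^\mu$ in $L^\infty$, uniformly in $\mu$. Hence
\[
\mu\mathcal T\Psi=\Psi-\sum_j\psi_j^0\le(1-c_0)\Psi
\]
with $c_0>0$ independent of $\mu$. As $\inf\Psi>0$, this forces $\mu/\mu_0\le1-c_0$, which is false near $\mu_0$. So $\pi(\mu)=0$ for some $\mu\in(0,\mu_0)$, and we take $\psi_*=\psi^\mu$.
\end{proof}

\subsection{Exponential dichotomy}

We next consider the evolution problem
\begin{equation}\label{evol}
\frac d{dt}[\psi,\phi]+\fa(\psi,\phi)=\langle f,\phi\rangle\quad\text{for all }\phi\in V.
\end{equation}
The form $[\cdot,\cdot]$ is indefinite. Indeed, $k=-[\chi_j,\chi_j]=-\frac{\omega_N}\alpha\int r^{-\alpha}(\chi_j^2)'\,dr$ is positive. Define the involution $J\phi=\phi+\frac2k\sum[\phi,\chi_j]\chi_j$ and the form $(\psi,\phi)=[\psi,J\phi]$. With $l_j=[\psi,\chi_j]$, we compute
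\begin{equation}\label{Hnorm}
(\psi,\psi)=\int\vr\Big(\psi-\sum_j\psi(x_j)\chi_j\Big)^2+\sum_j\Big(k\psi(x_j)^2+2\psi(x_j)l_j+\frac2kl_j^2\Big).
\end{equation}
This is positive definite. Let $\mathcal H$ be the completion of $V$, with norm $\|\cdot\|$. By \eqref{hardy}, the embedding $V\subset\mathcal H$ is compact. Moreover,
\[
\fa(\psi,J\psi)\ge\tfrac12\|\psi\|_V^2-C\|\psi\|^2 .
\]
So the form $\fa(\cdot,J\cdot)$ defines a sectorial operator $\mathcal A$ on $\mathcal H$ with compact resolvent, and $\|e^{-t\mathcal A}\|_{V'\to\mathcal H}\le Ct^{-1/2}$ for $t\le1$ \cite[\S3.6]{Ta}. Problem \eqref{evol} reads $\psi'+\mathcal A\psi=J^*f$, and $\mathcal A\psi_*=\mu\psi_*$.

Put $\nu_0=\min\{\theta-1-\frac\alpha2,3\beta\}$. Choose $\kappa\in(0,\frac{\nu_0\mu}{4\alpha})$ so that no eigenvalue of $\mathcal A$ has real part $\mu+\kappa$. Let $P$ be the finite-rank spectral projection for the eigenvalues of smaller real part. For a suitable Euclidean norm $|\cdot|$ on its range and some $\kappa_0>0$, solutions of $Z'+(\mathcal A-\mu-\kappa)Z=g$ satisfy
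\begin{equation}\label{dich}
\frac d{dt}|PZ|\ge\kappa_0|PZ|-C\|g\|_{V'},\qquad \|(I-P)Z(t)\|\le C\Big(\|Z(0)\|+\sup_{[0,t]}\|g\|_{V'}\Big).
\end{equation}

\section{Configurations of negative renormalized mass}\label{sec:sign}

For one pole at the center of the unit ball, $w=r^{-c}$ and $\mathcal D=-\omega_N/\alpha$. We reduce to this case in two ways.

\begin{proposition}\label{prop:sign}
\emph{(i)} Let $\Omega=B_1$, $K\ge1$ and $s_0>0$. If $d$ is small enough, then $\mathcal D<0$ whenever $|x_1|\le d$, $d_j:=1-|x_j|\le d$ for $j\ge2$, and the mutual distances are at least $s_0$.

\emph{(ii)} If $K\ge K_0(N)$, then every smooth bounded domain contains $K$ points with $\mathcal D<0$. They can be chosen in any prescribed open subset.
\end{proposition}

\begin{proof}[Proof of \emph{(i)}]
Constants are independent of $d$. Put $b_*=-c(x-x_1)/r_1^2$. For $j\ge2$ we have $|\nabla_xG(x,x_j)|\le Cd_jr_j^{-N}$. So \eqref{F} gives
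\[
|b_0-b_*|\le Cd\,r_1^{N-2}\ \ (r_1\le\tfrac12),\qquad |b_0-b_*|\le Cd^\beta+C\sum_{j\ge2}d_j^\beta r_j^{-\alpha}\ \ (r_1\ge\tfrac12).
\]
Also $|b_0|\le C/\min_jr_j$. Normalize $w=1$ at a point with $|x|=\frac12$. By Harnack's inequality and Lemma~\ref{lem:pole}, $w\le Cr_1^{-c}$ at any fixed distance from $x_2,\dots,x_K$, and $\int_{\partial\Omega}w\ge1/C$.

We claim that
\begin{equation}\label{neck}
w\le C/r_j\quad\text{for }d_j/4\le r_j\le s_0/2,\ j\ge2 .
\end{equation}
Let $S(\rho)=\sup_{r_j=\rho}w$. By Harnack's inequality it suffices to show that $S(\rho)\le2S(2\rho)$ whenever $\rho$ and $d_j/\rho$ are small. Otherwise a sequence of functions $w(x_j+\rho y)/S(\rho)$ converges to a nonconstant positive harmonic function in a half-space. The limit has zero Neumann data away from the origin, and no net flux into the origin. By reflection and B\^ocher's theorem it is constant, a contradiction.

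Lemma~\ref{lem:pole}, rescaled, now gives $|\fp_{B_{d_j/4}(x_j)}w|\le Cd_j^{N-1}$. Let $\Theta$ equal $r_1^2$ outside the balls $B_{d_j/2}(x_j)$, $j\ge2$, and be constant in each $B_{d_j/4}(x_j)$, with $|\nabla\Theta|+d_j|\nabla^2\Theta|\le C$ in between. The identity $\fa(w/\vr,\Theta)=0$ means
\[
\fp_\Omega w\,\mathcal L\Theta=\int_{\partial\Omega}w\,\partial_\nu\Theta .
\]
We have $\mathcal Lr_1^2=-2\alpha+2(x-x_1)\cdot(b_0-b_*)$. Using \eqref{neck}, $1+\alpha<N$ and $\partial_\nu\Theta\ge1$, we conclude that
\[
2\alpha\mathcal D\le-\int_{\partial\Omega}w+C(d^\beta+d^{N-2})<0 .\qedhere
\]
\end{proof}

For (ii) we enclose one pole in a Faraday cage made of the others. That spherical designs provide such cages is an observation of Korevaar and Meyers \cite{KM}. We use the theorem of Bondarenko, Radchenko and Viazovska \cite[Theorem~1]{BRV} in the following form. There is $c_0=c_0(N)>0$ such that, for all large $n$ and $h=n^{-\beta}$, one can find $y_1,\dots,y_n\in\mathbb S^{N-1}$ with $|y_i-y_j|\ge c_0h$ and an integer $n_0\ge c_0/h$ for which every polynomial of degree at most $n_0$ has the same mean over the $y_j$ as over the sphere.

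\begin{proof}[Proof of \emph{(ii)}]
Assume $0\in\Omega$, take $n=K-1$, and place the poles at $0,Ry_1,\dots,Ry_n$. Dilation by $1/R$ does not change the sign of $\mathcal D$. In the new variable $y$,
\[
b_0=-cF\Big(\frac y{|y|^N}+\mathbf S(y)+O(R^{N-1})\Big),\qquad \mathbf S(y)=\sum_j\frac{y-y_j}{|y-y_j|^N},
\]
for $r=|y|\le r_*/R$. Here $r_*$ and the $O$-constant depend on $K$ and $\Omega$. Below, $o(1)$ refers to the limit $R\to0$ followed by $h\to0$, and $C,c_1,c_2>0$ depend only on $N$. With $L=\log(1/h)$, the separation gives
\begin{equation}\label{sumsep}
\sum_j(h+|y-y_j|)^{1-N}\le Ch^{1-N}L .
\end{equation}
Normalize $r^cw\to1$ at the origin. There is no net flux through spheres, so $\bar w'=\overline{w\,b_0\cdot e_r}$ for $r\ne1$.

\emph{Inside the cage.} Fix a unit vector $e$, and let $\vartheta_j$ be its angle with $y_j$. The function
\[
\mathbf S(ze)=\sum_j(ze-y_j)\big((1-ze^{i\vartheta_j})(1-ze^{-i\vartheta_j})\big)^{-N/2}
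\]
is holomorphic for $|z|<1$. It vanishes to order $n_0$ at $z=0$, by the design property and Newton's shell theorem. For $|z|=1-h$ and $h_j=h+|e-y_j|$ we have
\[
h_j\le3|1-ze^{\pm i\vartheta_j}|\,\frac{|1-z|}h,\qquad |ze-y_j|\le h_j\frac{|1-z|}h .
\]
By \eqref{sumsep}, $|\mathbf S(ze)|\le Ch^{1-N}L(|1-z|/h)^{N+1}$ on this circle. The maximum principle, applied to $z^{-n_0}(1-z)^{-N-1}\mathbf S(ze)$, yields
\[
|\mathbf S|\le Ch^{1-N}Le^{-c_1(1-r)/h}\quad\text{for }r\le1-h .
\]
We insert this into \eqref{F} and integrate the equation for $\bar w$. This gives $\log(r^c\bar w)=o(1)r^{N-1}$ for $r\le\frac12$, and $|\log(r^c\bar w)|\le o(1)+CL^\beta e^{-c_1\beta(1-r)/h}$ for $\frac12\le r\le1-h$. Since $e^{CL^\beta}=h^{-o(1)}$,
\[
\fp_{B_{1-h}}w=-\frac{\omega_N}\alpha+o(1),\qquad\bar w(1-h)\le h^{-o(1)} .
\]

\emph{The layer $|r-1|\le h$.} In and near it, $|b_0|\le C/\min_j|y-y_j|+Ch^{-1}L^\beta$. Take a point of the layer at distance at least $h/L$ from the poles. It is joined to each point of $\partial B_{1-h}$ within distance $3h$ by a Harnack chain of $O(L^\beta+\log L)$ balls. The values of $w$ at the two points therefore differ by a factor at most $h^{-o(1)}$. In the balls $B_{h/L}(y_j)$, Lemma~\ref{lem:pole} applies after rescaling, with uniform constants. So the layer contributes at most $h^{1-o(1)}$ to $\mathcal D$, and $\bar w(1+h)\le h^{-o(1)}$.

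\emph{Outside the cage.} For $r\ge1+h$,
\[
\mathbf S\cdot y\ge\tfrac12\sum_j|y-y_j|^{2-N}\ge c_1nr^{2-N},\qquad|\mathbf S|\le CnLr^{1-N}.
\]
After decreasing $r_*$, it follows that $b_0\cdot e_r\le-c_2/(hLr)$ for $1+h\le r\le r_*/R$. In this region $\bar w\le h^{-o(1)}((1+h)/r)^{c_2/(hL)}$, so the region contributes at most $h^{1-o(1)}$. On the rest of the domain, Harnack's inequality holds with a constant independent of $R$. The contribution there is $O(R^{c_2/(hL)-N})$, which tends to zero with $R$.

Altogether $\mathcal D\le-\omega_N/\alpha+o(1)$.
\end{proof}

\section{Linear stability of the bubble}\label{sec:liouville}

Let $Q=Q_1$, and let $Y$ be its Newtonian potential. Put $\sigma=r^\alpha/(1+r^\alpha)$ and $\vs=\sigma(1-\sigma)$. Then
\[
D\sigma=\alpha\vs,\qquad M:=-r^{N-1}Y'=A\sigma^{N-1},\qquad r^NQ=N(1-\sigma)M,\qquad -\frac{Q'}Q=|Y'|^\beta=\frac{c\sigma}r=:B .
\]

\begin{proposition}\label{prop:liouville}
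Let $f$ be continuous on $\R^N\times(-\infty,0]$, with $\bar f=0$, $|f|\le C(1+r)^{\theta-c}$ and $\int f\,y\,\chi(|y|)\,dy=0$. Let $\varphi$ be its Newtonian potential. Suppose that, for some bounded function $\mathbf c(t)$,
\[
f_t=\Delta f-\nabla\cdot\big(fF(\nabla Y)+QF'(\nabla Y)\nabla\varphi\big)+\mathbf c\cdot\nabla Q\quad\text{for }y\ne0 .
\]
Then $f=0$.
\end{proposition}

We start with a barrier principle and two of its consequences.

\begin{lemma}\label{lem:barrier}
Let $\mathcal Bz=D^2z+pDz-Sz+\int_0^\infty k(r,s)z(s)\,ds$, and let $|\mathcal B|$ be the same operator with kernel $|k|$. Let $\hat z>0$ be such that $|\mathcal B|\hat z$ is continuous and negative. Let $z$ solve $r^2z_t=\mathcal Bz$ for $r>0$, $t\le0$. If $z/\hat z$ is bounded and tends to $0$ as $r\to0$ and $r\to\infty$, uniformly in $t$, then $z=0$.
\end{lemma}

\begin{proof}
Otherwise $e^{\epsilon t}|z|/\hat z$ has a positive maximum, at a radius that stays in a compact subset of $(0,\infty)$ as $\epsilon\to0$. At the maximum, $-\epsilon r^2\hat z\le|\mathcal B|\hat z$. This fails for small $\epsilon$.
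\end{proof}

\begin{lemma}\label{lem:easy}
\emph{(i)} If $g_t=\Delta g-cr^{-1}g_r$ in $(\R^N\setminus\{0\})\times(-\infty,0]$, $\bar g=0$ and $|g|\le Cr^\theta$, then $g=0$.

\emph{(ii)} Let $\lambda_\infty\in[0,\infty]$ and $\sigma_\infty=r^\alpha/(\lambda_\infty^\alpha+r^\alpha)$. Let $z$ solve $r^2z_t=(D-2)(Dz+(N-c\sigma_\infty)z)$ for $r>0$, $t\le0$. Suppose that $|z|\le Cr^\theta$ if $\lambda_\infty=0$, and $|z|\le C(r^{\beta/2}+r^\theta)$ otherwise. Then $z=0$.
\end{lemma}

\begin{proof}
In (i), each spherical harmonic component solves $r^2z_t=D^2z-(2+\alpha)Dz-\Lambda z$ with $\Lambda>0$. Take $\hat z=1+r^2$.

In (ii), the right-hand side maps $r^s$ to $\big((s-2)(s+N-c\sigma_\infty)-cD\sigma_\infty\big)r^s$. This is negative for $\alpha<s<2$. Choose $\alpha<s_1<\theta<s_2<2$. Take $\hat z=r^{s_1}+r^{s_2}$ if $\lambda_\infty=0$, and $\hat z=1+Cr^{s_2}$ with large $C$ otherwise.
\end{proof}

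\begin{proof}[Proof of Proposition~\ref{prop:liouville}]
\emph{Step 1. Displacement variables.} Fix a spherical harmonic of degree $n+1\ge1$. Its eigenvalue is $\Lambda=N-1+n(n+N)$. Write the corresponding components of $f$ and $\varphi$ as $Q'\eta$ and $Y'\zeta$, and put $g=\eta-\zeta$. Then $|\eta|\le C(r^{-\beta}+r^{1+\theta})$. The Poisson equation becomes
\begin{equation}\label{poisson}
-D^2\zeta-N(1-2\sigma)D\zeta+n(n+N)\zeta=cN\vs g .
\end{equation}
Its solution is $\zeta=\zeta_-+\zeta_+$, where
\[
\zeta_-[\eta]=\frac{r^{-n}}{(2n+N)M}\int_0^r|Q'|\eta\,s^{N+n}ds,\qquad
\zeta_+[\eta]=\frac{r^{N+n}}{(2n+N)M}\int_r^\infty|Q'|\eta\,s^{-n}ds .
\]
Hence
\begin{equation}\label{zeta}
\begin{gathered}
D\zeta=-(n+N(1-\sigma))\zeta_-+(n+N\sigma)\zeta_+,\\
\zeta_-[1]\le\frac{N\sigma}{2n+N},\qquad\zeta_+[1]\le\frac{N(1-\sigma)}{2n+N},
\end{gathered}
\end{equation}
with equalities if $n=0$.

The radial component of the flux $\nabla f-fF(\nabla Y)-QF'(\nabla Y)\nabla\varphi$ is $-Q((Bg)'+(1-\beta)B\zeta')$ times the harmonic. Its tangential component is $-QBg$ times the gradient of the harmonic. Therefore
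\[
r^2(\eta_t-c_*)=\big(D+N-2+\beta-(c+\alpha)\sigma\big)\big(Dg+(\beta-\alpha\sigma)g+(1-\beta)D\zeta\big)-\Lambda g .
\]
Here $c_*(t)$ is a component of $\mathbf c$ if $n=0$, and $c_*=0$ otherwise. Eliminating $D^2\zeta$ by \eqref{poisson}, we obtain
\begin{equation}\label{eta}
\begin{split}
r^2(\eta_t-c_*)&=D^2\eta+pD\eta-Sg+qD\zeta-\beta n(n+N)\zeta\\
&=D^2\eta+pD\eta-S\eta+K_-\zeta_-+K_+\zeta_+=:\mathcal B\eta ,
\end{split}
\end{equation}
where
\begin{gather*}
p=N-2+2\beta-(c+2\alpha)\sigma,\qquad q=\beta(1-\beta+2\alpha\sigma),\\
S=\Lambda-(1-\beta+\beta^2)(1-\sigma)-(4+\beta)\sigma+2\alpha^2\vs,\\
K_-=(N-3+\beta)(1-\sigma)+(N-5-\beta)\sigma+n\big((1-\beta)(n+N)-q\big),\\
K_+=K_-+(2n+N)q .
\end{gather*}
Note that $0<q\le\beta(3+\beta)\le\frac74$. Also $K_+>0$: for $n=0$ it is affine in $\sigma$ with end values $N-2+\beta-\beta^2$ and $N-2+3\beta+\beta^2$, and it increases with $n$. Finally, as $r\to\infty$ and as $r\to0$ respectively,
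\begin{equation}\label{ends}
r^{-3}|\mathcal B|r^3\to-2-2\beta-\Lambda<0,\qquad r|\mathcal B|r^{-1}\to4-N-3\beta+\beta^2-\Lambda<0 .
\end{equation}
At the opposite ends, $|\mathcal B|r^3$ and $|\mathcal B|r^{-1}$ are bounded.

\emph{Step 2. The case $n\ge1$.} We claim that
\begin{equation}\label{major}
\frac N{2n+N}\big(\sigma|K_-|+(1-\sigma)K_+\big)<S\quad\text{for }0\le\sigma\le1 .
\end{equation}
If $K_-\ge0$, the bracket equals $S-\beta n(n+N)+nq(1-2\sigma)\le S$, and $S\ge\frac32$. If $K_-<0$, then $|K_-|\le\frac94$ and $K_+\le(2n+N)q$. The left-hand side of \eqref{major} is then at most
\[
\frac{9N}{4(N+2)}\sigma+(1-\beta^2)(1-\sigma)+2\alpha^2\vs .
\]
This is less than $S$, because $\Lambda\ge2N$ and $\frac{9N}{4(N+2)}<2N-4-\beta$.

By \eqref{zeta} and \eqref{major}, $|\mathcal B|1\le-c_0<0$. By \eqref{ends}, Lemma~\ref{lem:barrier} applies with $\hat z=1+\epsilon(r^3+r^{-1})$ for small $\epsilon$. So $\eta=0$.

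For $n=0$ it suffices to show that $\eta$ does not depend on $r$. The orthogonality condition then gives $\eta=0$.

\emph{Step 3. The case $n=0$, $N\ge6$.} Now $K_\pm>0$ and $\mathcal B1=0$. Let $\hat z=r^3+r^{-1}$ and $\eta^\pm=\eta\pm\epsilon\hat z$. The function $\eta^-(r,t)-\eta^+(r',t)+\epsilon t$ attains its maximum $m_\epsilon$ at some point $(r,r',t)$. There $\eta^-(\cdot,t)$ has a global maximum at $r$, and $\eta^+(\cdot,t)$ has a global minimum at $r'$. Hence
\[
0\le-r^{-2}\mathcal B\eta^-(r)+r'^{-2}\mathcal B\eta^+(r')\le\epsilon\big(1+r^{-2}\mathcal B\hat z(r)+r'^{-2}\mathcal B\hat z(r')\big).
\]
By \eqref{ends}, $r^{-2}\mathcal B\hat z\to-\infty$ at both ends. So $r,r'\in[1/R,R]$ with $R$ independent of $\epsilon$. In the middle expression we keep only the part of the $\zeta_+$-terms that comes from $s\in[R,R+1]$. This gives
\[
m_\epsilon\le\int_R^{R+1}\big(\eta^-(r)-\eta^-(s)+\eta^+(s)-\eta^+(r')\big)\,ds\le C\epsilon .
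\]
Letting $\epsilon\to0$, we see that $\eta$ does not depend on $r$.

\emph{Step 4. The case $n=0$, $N\in\{3,4,5\}$.} For large $r$, the terms $r^2c_*$ and $K_\pm\zeta_\pm$ are $O(r^2)$, and $D^2+pD-S$ maps $r^2$ and $r^3$ to at most $-r^2$ and $-r^3$. Comparing $\pm\eta$ with $Cr^2+\epsilon r^3-\epsilon t$ gives $|\eta|\le C(r^{-\beta}+r^2)$. By interior estimates, $D\eta$ obeys the same bound. Since $c>4$ and $c>2+2\beta$, these bounds justify the integrations by parts below. All integrals in this step are with respect to $dr/r$.

Put $z=D\zeta=N\vs y$. Then \eqref{poisson} and \eqref{eta} read
\begin{gather*}
-D(\vs^Ny)=c\vs^Ng,\\
r^2(\eta_t-c_*)=D^2g+pDg-(S+cN\vs)g-\Gamma z,\qquad\Gamma=(1-\beta)\big(2-\beta-(N-2\alpha)\sigma\big).
\end{gather*}
In particular $\int\vs^Ng=0$. We use the energy
\[
\mathcal E=\int\vs^N\eta g=\int\vs^Ng^2+\frac1{cN}\int\vs^{N-1}z^2 .
\]
Let $W=r^{-2}\vs^N$ and $m=D\log W=c(1-2\sigma)-2$. The map $\eta\mapsto g$ is symmetric for the weight $\vs^N$. Writing $g=W^{-1/2}\tilde g$ and discarding the term $-\int(D\tilde g)^2$, we find
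\[
\tfrac12\mathcal E'=\int\vs^N\eta_tg\le-\int W(Ug^2+\Gamma zg),\qquad U=S+cN\vs-\frac{m^2}4+\frac{pm}2+\frac{Dp}2 .
\]
With $\tilde y=W^{1/2}y$ and $m_1=1+\frac c2(1-2\sigma)$,
\[
c^2\int Wg^2=\int(D\tilde y+m_1\tilde y)^2\ge-\int(Dm_1)\tilde y^2=c\alpha\int W\vs y^2 .
\]
Therefore $\int W\Gamma^2z^2\le N^3\max(\vs\Gamma^2)\int Wg^2$. The coefficients are as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
N&U&\Gamma&\min U&\max\vs\Gamma^2\\\hline
3&\frac1{16}(35+24\sigma+18\sigma^2)&\frac34&\frac{35}{16}&\frac9{64}\\
4&\frac19(35+8\sigma+48\vs)&\frac29(5-4\sigma)&\frac{35}9&<\frac16\\
5&\frac1{64}(391-110\sigma+850\vs)&\frac3{16}(7-10\sigma)&\frac{281}{64}&<\frac3{20}
\end{array}
\]
In each row $N^3\max\vs\Gamma^2<(\min U)^2$. So $\mathcal E'\le-c_0\int Wg^2$.

As $\mathcal E$ is bounded, $\int Wg^2\to0$ along some sequence $t_i\to-\infty$. The pointwise bounds then give $\mathcal E(t_i)\to0$. Thus $\mathcal E\equiv0$, so $g=z=0$, and $\eta$ does not depend on $r$.
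\end{proof}

\section{Infinite-time collapse at prescribed points}\label{sec:collapse}

We now prove Theorem~\ref{thm2}. Let $\mu,\psi_*,\kappa,P$ be as in Section~\ref{sec:outer}, and put $a_j=\psi_*(x_j)$. Three small parameters will be chosen, in the order $\delta,\tau,\ve$. Constants $C$ depend on none of them. Set
\[
\ve_t=\ve e^{-\mu t},\qquad NA\lambda_j(t)^\alpha=a_j\ve_t,\qquad\ell(t)=\ve_t^{1/(4\alpha)} .
\]
Thus $\lambda_j$ is comparable to $\ell^4$.

\subsection{The trapping region}

The center $\xi_j(t)$ is defined by
\begin{equation}\label{center}
\int u\,(x-\xi_j)\,\chi(|x-\xi_j|/\lambda_j)\,dx=0 .
\end{equation}
When working near one bubble, we drop the index $j$ and use polar coordinates about $\xi_j$. Put $u^\perp=u-\bar u$ and $M=\int_0^r\bar us^{N-1}ds$. As long as $M<A$, define $H(r,t)>0$ by
\[
M=A(1+Hr^{-\alpha})^{1-N}.
\]
Differentiating in $r$ gives
\begin{equation}\label{ubar}
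\bar u=\hat Q\Big(1-\frac{D\log H}\alpha\Big),\qquad\hat Q:=NAH(H+r^\alpha)^{-N}.
\end{equation}

To compare $u$ with the outer problem, we remove the bubbles at radius $\ell$. Let $\chi_j^\ell=\chi(r_j/\ell)$, and define $\mathsf a_j(t)$ and $\psi(t)$ by
\begin{equation}\label{psi}
\mathsf a_j\fp\chi_j^\ell\vr=\int\chi_j^\ell u-m_c,\qquad\psi=\Big(1-\sum_j\chi_j^\ell\Big)\frac u\vr+\sum_j\mathsf a_j\chi_j^\ell .
\end{equation}
Here $\fp\chi_j^\ell\vr$ is a negative constant times $\ell^{-\alpha}$. Finally, put
\[
Z=e^{\kappa t}(\psi/\ve_t-\psi_*),\qquad\Xi(r)=r^{\beta/2}(r+\lambda)^{\theta-\beta/2}.
\]
We say that $u$ is \emph{trapped} on $[0,T]$ if the following hold there:
\begin{align}
&|PZ|\le3\tau,\qquad|\xi_j-x_j|\le3\ell^3,\tag{T0}\\
&\|Z\|\le C_1\tau,\tag{T1}\\
&|u/(\ve_t\vr)-\psi_*|\le\delta^4\quad\text{where }\min\nolimits_jr_j\ge\delta^2,\tag{T2}\\
&M<A,\quad|u^\perp|\le(r+\lambda)^\theta Q_\lambda,\quad|D\log H|\le\Xi\quad\text{in each }B_\delta(\xi_j).\tag{T3}
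\end{align}
The constant $C_1$ will depend only on those in \eqref{dich} and \eqref{data}.

The initial data depend on $p\in\operatorname{ran}P$ with $|p|\le2\tau$, and on points $\xi_j^0$ with $|\xi_j^0-x_j|\le2\ell(0)^3$. By density, we can fix a linear map $p\mapsto\phi_p$ into the smooth functions that are constant near the poles, with $P\phi_p=p$. For a small $s=s(\delta,\tau)<\delta^2/4$, put
\[
\psi^0=\psi_*-\sum_j\chi(r_j/s)(\psi_*-a_j)+\phi_p .
\]
Then $\psi^0$ is positive, equals a constant $a_j^0$ in $B_s(x_j)$, and satisfies $|\psi^0-a_j^0|\le Cr_j^2$. Let $u_0=\ve\vr\psi^0$ outside the balls $B_s(x_j)$. Inside them, let
\[
u_0=\chi(2r_j/s)\,Q_{\lambda_j^0}(x-\xi_j^0)+(1-\chi(2r_j/s))\,\ve a_j^0\vr,\qquad NA(\lambda_j^0)^\alpha=\ve a_j^0 .
\]
Then \eqref{center} holds with $\xi_j(0)=\xi_j^0$.

For $\ell\le r_j\le s$ we have $u_0=\ve a_j^0\vr(1+O(\ell^3/r_j))$. Moreover, $\int u_0\chi_j-m_c=\ve[\psi^0,\chi_j]+o(\ve)$ as $\ve\to0$. By \eqref{Hnorm}, $\psi(0)/\ve\to\psi^0$ in $\mathcal H$. So, for small $s$ and $\ve$,
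\begin{equation}\label{data}
|PZ(0)-p|\le\tau/2,\qquad\|Z(0)\|\le C\tau,\qquad\frac{|u_0^\perp|}{Q_\lambda}+|D\log H(\cdot,0)|\le Cr^2\ \text{ for }r\le\delta .
\end{equation}
For the last bound, note that $u_0$ is an exact bubble for $r\le s/3$. For $s/3\le r\le\delta$, use \eqref{ubar} and $u_0/\ve\to\vr\psi^0$. Condition (T2) also holds at $t=0$.

\subsection{A priori estimates}

\begin{proposition}\label{prop:trap}
One can choose $C_1,\delta,\tau,\ve$ with the following property. If a solution with the above data is trapped on $[0,T]$, then the bounds on $Z$ in \emph{(T1)}, on $u$ in \emph{(T2)}, and on $u^\perp$ and $D\log H$ in \emph{(T3)} hold with their right-hand sides halved.
\end{proposition}

Two lemmas prepare the proof. In $B_\delta(\xi)$ write
\[
\nabla v=E_0+E^\perp,\qquad E_0=-Mr^{1-N}e_r,\qquad b_r=F(E_0),\qquad\mathcal J=\overline{u\,(b-b_r-\dot\xi)\cdot e_r}.
\]

\begin{lemma}\label{lem:point}
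Let $u$ be trapped. Then, in $B_\delta(\xi)$,
\begin{gather}
|H/\lambda^\alpha-1|+|u/Q_\lambda-1|\le C\big(C_1\tau e^{-\kappa t}+(r+\ell)^\theta\big),\label{e1}\\
|E^\perp|\le C\lambda^\alpha(r+\lambda)^{\theta+1-c}+C\le C(r+\lambda)^{\theta+1-N},\label{e2}\\
|\dot\xi|\le C\lambda^{\theta-1},\qquad r|\mathcal J|\le C(r+\lambda)^{\theta\beta/2}\,\Xi\,Q_\lambda .\label{e3}
\end{gather}
Moreover, with $r_*=\min_jr_j$,
\begin{equation}\label{e4}
|u/\vr-\mathsf a_j|\le C\ve_t\ell^\theta\ \ (\ell\le r_j\le2\ell),\qquad
|b-b_0|\le\begin{cases}C\ell^3r_*^{-2}&(\ell\le r_*\le r_0),\\C\ell^{3\beta}&(r_*\ge r_0).\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By (T3), $|\log H(r)-\log H(\ell)|\le C(r+\ell)^\theta$. By (T1), $\mathsf a_j=\ve_t(a_j+O(C_1\tau e^{-\kappa t}))$. The ball $B_s(x_j)$ lies between the balls $B_{s\pm3\ell^3}(\xi_j)$. So \eqref{psi} first shows that $H(\ell)\le C\ell^{4\alpha}$. Then, because $A-M=\frac{NA}\alpha Hr^{-\alpha}(1+O(Hr^{-\alpha}))$, it shows that
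\[
\mathsf a_j=NAH(\ell)(1+O(\ell^\theta)).
\]
Together with \eqref{ubar}, this proves \eqref{e1} and the first part of \eqref{e4}. It also gives $u\le C\ve_t\vr$ for $r_*\ge\ell/2$.

The field $E^\perp$ is the Newtonian field of $u^\perp\mathbf 1_{B_\delta}$ plus a bounded divergence-free field. Since $|u^\perp|\le C\lambda^\alpha(r+\lambda)^{\theta-c}$ and $1<c-\theta<N$, \eqref{e2} follows. By Gauss's theorem, $\overline{E^\perp\cdot e_r}=0$. As $|E_0|$ is comparable to $r(r+\lambda)^{-N}$, \eqref{F} yields
\begin{equation}\label{e5}
r|b-b_r|\le Cr^\beta(r+\lambda)^{\theta-\beta},\qquad r|b-b_r-F'(E_0)E^\perp|\le C(r+\lambda)^{\theta\beta/2}\,\Xi .
\end{equation}

Now differentiate \eqref{center} in time and use the equation. The terms that do not contain $u^\perp$, $b-b_r$ or $\dot\xi$ vanish by oddness. By \eqref{e1}, the matrix multiplying $\dot\xi$ is close to a fixed nonzero multiple of the identity. So (T3) and \eqref{e5} give the bound on $\dot\xi$. The radial components of $\dot\xi$ and $F'(E_0)E^\perp$ have zero spherical mean, and the bound on $\mathcal J$ follows.

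Finally, let $r_*\ge\ell$. The mass of $u$ in $B_{r_*/2}(\xi_j)$, or in $B_\delta(\xi_j)$ if this is smaller, equals $m_c$ up to an error controlled by \eqref{e1}. Its first moment about $x_j$ is $O(\ell^3)$. Elsewhere $u\le C\ve_t\vr$. The standard bounds on $\nabla_xG$ and $\nabla_x\nabla_yG$ give
\[
|\nabla v-\nabla v_0|\le C(\ell^3r_*^{-N}+\ve_tr_*^{1-c})\le C\ell^3r_*^{-N}.
\]
Now \eqref{F} completes the proof of \eqref{e4}.
\end{proof}

\begin{lemma}\label{lem:outer}
If $u$ is trapped, then $\psi$ solves \eqref{evol} with $\|f\|_{V'}\le C\ve_t\ell^{\nu_0}$.
\end{lemma}

\begin{proof}
Let $\|\phi\|_V\le1$, and put
\[
\phi_j=\phi-\phi(x_j),\qquad\phi^\ell=\phi-\sum_j\chi_j^\ell\phi_j,\qquad g_j=u/\vr-\mathsf a_j .
\]
By \eqref{psi},
\[
[\psi,\phi]=\int u\phi^\ell-m_c\sum_j\phi(x_j)+\sum_j\mathsf a_j\int\chi_j^\ell\vr\phi_j .
\]
The function $\phi^\ell$ is constant in each $B_\ell(x_j)$. We differentiate in time, use the equation for $u$, and integrate by parts in the terms containing $\nabla g_j$. The result is
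\begin{align*}
\langle f,\phi\rangle={}&\int u(b-b_0)\cdot\nabla\phi^\ell-\int\bq\cdot(\vr\psi\nabla\phi-u\nabla\phi^\ell)+\sum_j\dot{\mathsf a}_j\int\chi_j^\ell\vr\phi_j\\
&-\sum_j\int g_j\Big(2\vr\nabla\chi_j^\ell\cdot\nabla\phi+\phi_j\nabla\cdot(\vr\nabla\chi_j^\ell)+\vr\phi_j\,\partial_t\chi_j^\ell\Big).
\end{align*}
We estimate the four terms with the Cauchy--Schwarz inequality, \eqref{hardy} and \eqref{e4}.

The first is at most $C\ve_t(\ell^{1-\alpha/2}+\ell^{3\beta})$. The second integrand is supported in the balls $B_{2\ell}(x_j)$, and the integral is at most $C\ve_t\ell^{1-\alpha/2}$. The last term is at most $C\ve_t\ell^{\theta-1-\alpha/2}$.

For the third, differentiate the first identity in \eqref{psi}:
\[
\dot{\mathsf a}_j\fp\chi_j^\ell\vr=\int g_j\big(\nabla\cdot(\vr\nabla\chi_j^\ell)+\vr\,\partial_t\chi_j^\ell\big)+\int u(b-b_0+\bq)\cdot\nabla\chi_j^\ell .
\]
Hence $|\dot{\mathsf a}_j|\le C\ve_t\ell^{\theta-2}$. Since $\int\chi_j^\ell\vr|\phi_j|\le C\ell^{1-\alpha/2}$, the third term is also at most $C\ve_t\ell^{\theta-1-\alpha/2}$.
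\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
\emph{Step 1. Condition \emph{(T1)}.} By Lemma~\ref{lem:outer} and the choice of $\kappa$,
\begin{equation}\label{Zeq}
Z'+(\mathcal A-\mu-\kappa)Z=g,\qquad\|g\|_{V'}\le C\ell(0)^{\nu_0}.
\end{equation}
For small $\ve$, \eqref{dich}, \eqref{data} and (T0) give $\|Z\|\le C\tau$. This fixes $C_1$.

\emph{Step 2. Condition \emph{(T2)}, and \emph{(T3)} for $r\ge2\delta^2$.} Where $r_*\ge\delta^2/2$, the function $u/\ve_t$ is bounded and solves a linear parabolic equation with bounded drift. It is therefore H\"older continuous where $r_*\ge\delta^2$, with a bound depending only on $\delta$. By (T1) it is close to $\vr\psi_*$ in $L^2$ there. So (T2) improves once $\tau$ is small in terms of $\delta$.

For $2\delta^2\le r\le\delta$, we obtain $u=\ve_ta_jr^{-c}(1+O(r^2))$. The functional $\psi\mapsto\fp_{B_r(x_j)}\vr\psi$ is continuous on $\mathcal H$, by \eqref{Hnorm}. Hence
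\[
A-M=\alpha^{-1}\ve_ta_jr^{-\alpha}(1+O(r^2)).
\]
By \eqref{ubar}, $|u^\perp|/Q_\lambda+|D\log H|\le Cr^2$. Since $\theta<2$, this improves (T3) in this range when $\delta$ is small.

For $r\le2\delta^2$ we argue by contradiction. Suppose that one of the halved inequalities in (T3) fails at radius $r_n\le2\delta_n^2$ and time $t_n$. Here $\delta_n\to0$, and $\tau_n,\ve_n$ tend to zero fast enough for all previous estimates to hold. By \eqref{e1}, $H/\lambda^\alpha\to1$ and $u/Q_\lambda\to1$ uniformly.

In both steps below, the rescaled function solves a heat equation with a source $\nabla\cdot\mathbf G$, where $\mathbf G$ is locally bounded in $L^\infty_tL^p_x$ for some $p>N$. This gives local uniform compactness. If the rescaled initial time stays finite, the rescaled initial values tend to zero locally uniformly by \eqref{data}, and we extend the limit by zero to earlier times. So the limit is always an ancient solution.

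\emph{Step 3. The bound on $u^\perp$.} In the frame moving with $\xi$,
\[
u^\perp_t=\Delta u^\perp-\nabla\cdot\big(u^\perp b_r+u(b-b_r-\dot\xi)-\mathcal Je_r\big).
\]
Let $\lambda_n=\lambda(t_n)$ and $\rho_n=r_n+\lambda_n$. Define
\[
f_n(y,s)=\lambda_n^{-\alpha}\rho_n^{c-\theta}\,u^\perp(\xi(t)+\rho_ny,t),\qquad t=t_n+\rho_n^2s .
\]
On bounded intervals of $s$, $|f_n|\le C(|y|+\lambda_n/\rho_n)^{\theta-c}$ for $|y|\le\delta_n/\rho_n$, and $\delta_n/\rho_n\to\infty$. Also, $|f_n(\cdot,0)|\ge1/C$ at a point with $|y|=r_n/\rho_n$.

Suppose that $\lambda_n/\rho_n\to0$. By \eqref{e2}, \eqref{F} and \eqref{e3}, the rescaled terms containing $b-b_r$, $\dot\xi$ and $\mathcal J$ tend to zero locally away from the origin. The limit $f$ is nonzero, and $|y|^cf$ satisfies the hypotheses of Lemma~\ref{lem:easy}(i). This is a contradiction.

Otherwise we may rescale with $\rho_n=\lambda_n$ instead. The flux is then locally bounded in $L^p$ for some $p>N$, including at the origin, by \eqref{e5}. The second estimate in \eqref{e5} allows us to replace $b-b_r$ by $F'(E_0)E^\perp$. The rescaled $E^\perp$ converges to the Newtonian field of the limit $f$: the bounded part of $E^\perp$ contributes $O(\lambda_n^{N-1-\theta})$, and dominated convergence applies to the rest. The functions $\lambda_n^{1-\theta}\dot\xi$ converge weakly-$*$ to a bounded function $\mathbf c$, and \eqref{center} passes to the limit. So $f\ne0$ contradicts Proposition~\ref{prop:liouville}.

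\emph{Step 4. The bound on $D\log H$.} Put $\hat\sigma=r^\alpha/(H+r^\alpha)$ and $z=D\log H$. Integrating the equation for $u$ over $B_r(\xi)$ gives
\[
M_t=r^{N-1}\big(\bar u_r+c\hat\sigma\bar u/r-\mathcal J\big).
\]
By \eqref{ubar}, this is equivalent to
\[
r^2(\log H)_t=Dz+(N-c\hat\sigma)z+\big(1-N(1-\hat\sigma)\big)z^2+\alpha r\mathcal J/\hat Q .
\]
By (T3) and \eqref{e3}, the last two terms are $o(\Xi)$, uniformly. Apply $\partial_r$ to the equation for $(\log H)_t$, and consider
\[
z_n(r,s)=z(r_nr,t_n+r_n^2s)/\Xi(r_n).
\]
Along a subsequence, $\lambda_n/r_n\to\lambda_\infty\in[0,\infty]$, and $z_n$ converges locally uniformly for $r>0$. The limit satisfies the hypotheses of Lemma~\ref{lem:easy}(ii), but its modulus at $(1,0)$ is at least $\frac12$. This is again a contradiction.
\end{proof}

\subsection{Shooting}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let
\[
\Phi(t)=\big(PZ/\tau,\ (\xi_1-x_1)/\ell^3,\dots,(\xi_K-x_K)/\ell^3\big),
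\]
and let $|\Phi|$ be the largest norm of these components. After the same normalization, the parameters $(p,\xi^0)$ range over the ball of radius $2$. By \eqref{data}, $\Phi(0)$ differs from the parameter by at most $\frac12$.

As long as $|\Phi|<3$, the solution exists and stays trapped. Indeed, a trapped solution is bounded on bounded time intervals, and $\xi_j$ continues by the implicit function theorem. The bounds improved in Proposition~\ref{prop:trap} persist for a short time. Near $r=0$ this uses $|D\log H|\le C_Tr^{1/2}$, which follows from \eqref{ubar} and $u\in C^{1/2}$.

The norm of each component of $\Phi$ has a positive derivative whenever it lies in $[\frac12,3]$. For $PZ$ this follows from \eqref{dich} and \eqref{Zeq}, if $\ve$ is small. For the others it follows from $|\dot\xi_j|\le C\ell^{7/2}$ and $\dot\ell/\ell=-\mu/(4\alpha)$.

Suppose that, for every parameter, there is a first time $T\ge0$ at which $|\Phi|\ge1$. By the strict monotonicity just shown and Proposition~\ref{prop:local}, both $T$ and $\Phi(T)$ depend continuously on the parameter. The map $\Phi(T)$ never vanishes. On the boundary of the parameter ball $T=0$, and the map is within $\frac12$ of the identity. This contradicts Brouwer's theorem.

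So for some parameter the solution is global and trapped for all time. The asserted profile is \eqref{e1}, since $\ell^\theta\le Ce^{-\kappa t}$. The bound outside the balls is (T2). Since $\xi_j\to x_j$, integrating \eqref{e3} gives $|\xi_j-x_j|\le C\lambda_j^{7/8}$. It follows that $u\overset*\rightharpoonup m_c\sum\delta_{x_j}$, so the conserved mass is $Km_c$. Finally,
\[
\|u(\cdot,t)\|_{L^\infty}=(1+o(1))\,NA\max_j\lambda_j(t)^{-N},
\]
and $N/\alpha=N-1$.
\end{proof}

\end{document}
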